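\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title{Transmission eigenchannels of a disordered wire:\\ from diffusion to localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mean intensity of a transmission eigenchannel inside a disordered wire with $N$ channels, length $L$ and mean free path $\ell$, described by the Dorokhov--Mello--Pereyra--Kumar model. In the unitary class we obtain an exact formula, valid for every $N$, length, depth and transmission eigenvalue. From it we derive the profile in the localized regime $L\gg N\ell$, and a closed expression for the open channel of a thick wire throughout the crossover $L\sim N\ell$. In the metallic window $\ell\ll L\ll N\ell$ we prove the sinusoidal law predicted by Gaspard and Goetschy, in both the unitary and the orthogonal class.
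\end{abstract}

\section{Introduction}\label{s:1}

A disordered wire with $N$ propagating modes is the basic quasi one-dimensional model of coherent transport. It is a diffusive conductor when its length $L$ lies between the mean free path $\ell$ and the localization length, which is of order $N\ell$. For $L\gg N\ell$ it is an insulator. Transport is described by the transmission eigenvalues $T_1,\dots,T_N\in[0,1]$, the squared singular values of the transmission matrix (see the review \cite{Be}).

Dorokhov \cite{Do2} found that in a diffusive wire the $T_n$ do not concentrate near their small mean. About $N\ell/L$ of them are of order one, and some are close to $1$. The wave excited by the $n$-th singular vector is called the $n$-th \emph{transmission eigenchannel}, and it is called \emph{open} if $T_n$ is close to $1$. Such waves can be produced by shaping the incident wavefront \cite{VM}, and they accumulate energy deep inside the sample \cite{Ch}. The \emph{profile problem} is to find the mean intensity $W$ of an eigenchannel with transmission $T$ at relative depth $y\in(0,1)$.

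Davy, Shi, Park, Tian and Genack \cite{Da} proposed, for diffusive and localized waves alike, that the profile of the open channel is given by a return probability. For diffusive waves this is a parabola in $y$. For $T<1$ their formula contains a function fitted to simulations. A cosine shape was suggested in \cite{Oj}. Recently Gaspard and Goetschy \cite{GG} derived from a nonlinear matrix transport equation a law for diffusive media of any shape. For a wire it reads
\begin{equation}\label{GG}
W\approx\frac{2}{\pi\overline T}\,\sin(\pi y)\,\frac{\cosh(2x(1-y))}{\cosh^2x},\qquad T=\cosh^{-2}x,
\end{equation}
where $\overline T\approx\ell/L$ is the mean transmission. Their derivation is not rigorous, and they list the extension of their theory to the localized regime as an open question. For that regime we know only of simulations and of the phenomenological formula of \cite{Da} (see also \cite{SF}).

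Much more is known about the eigenvalues themselves. As functions of $L$ they form the diffusion of Dorokhov, Mello, Pereyra and Kumar (DMPK) \cite{Do1,MPK}, which is the radial part of Brownian motion on a symmetric space \cite{Hu}. In the unitary class its law was found by Beenakker and Rejaei \cite{BR}, and its correlation functions by Frahm \cite{Fr}. Rigorous results include the well-posedness of the DMPK equation \cite{Bu}, Ohm's law \cite{BBR}, and local statistics and conductance fluctuations \cite{WW}. None of these determines the profile, which depends on the singular vectors and on the transfer matrices of two parts of the wire at once.

Our approach is to eliminate the singular vectors. We show that the profile is determined by the linear response of the DMPK diffusion to one explicit vector field, applied at the depth of observation. In the unitary class this field shifts the index of a Legendre function by $\pm1$, so the response can be computed exactly. As in the sigma-model description of a wire \cite{Zi,Fr}, the answer combines the discrete spectrum of a sphere with the continuous spectrum of a hyperbolic plane. In the metallic window we use the positivity of the response together with the moment equations of \cite{MS}.

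Let us define the model. Let $\beta=2$ (unitary class) or $\beta=1$ (orthogonal class). Let $B(\tau)$ be a complex $N\times N$ Brownian matrix, symmetric if $\beta=1$, with
\[
dB_{jk}\,d\overline{B_{lm}}=\big(\delta_{jl}\delta_{km}+(2-\beta)\delta_{jm}\delta_{kl}\big)d\tau,\qquad dB_{jk}\,dB_{lm}=0 .
\]
The transfer matrix of the segment $[0,\tau]$ solves the Stratonovich equation
\begin{equation}\label{M}
dM=\begin{pmatrix}0&dB\\ dB^*&0\end{pmatrix}\circ M,\qquad M(0)=I .
\end{equation}
A wave is $\psi(\tau)=M(\tau)\psi(0)$, where $\psi=(\psi_+,\psi_-)$ consists of the right and left moving amplitudes. The wire is the segment $[0,t]$. In physical units $L/\ell=(N+2-\beta)t$, so the crossover occurs at $t\sim1$.

Since $M(t)\in U(N,N)$, there are $0<r_1<\dots<r_N$ and orthonormal bases $\{p_n\}$, $\{q_n\}$, $\{p_n'\}$, $\{q'_n\}$ of $\mathbb C^N$ such that
\begin{equation}\label{polar}
M(t)\Phi_n=\Phi_n'e^{r_n\sigma_1/2},\qquad \Phi_n=\begin{pmatrix}p_n&0\\0&q_n\end{pmatrix},\quad \Phi_n'=\begin{pmatrix}p'_n&0\\0&q'_n\end{pmatrix},
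\end{equation}
where $\sigma_1$ is the first Pauli matrix. The transmission eigenvalues are $T_n=\cosh^{-2}(r_n/2)$. The $n$-th eigenchannel is the wave with $\psi_+(0)=p_n$ and $\psi_-(t)=0$. Its intensity at depth $s$ is
\begin{equation}\label{I}
I_n(s)=\big\|M(s)\big(p_n,\,-\tanh(r_n/2)\,q_n\big)\big\|^2 .
\end{equation}
The profile $W(s,T)$ is the conditional mean of $I_n(s)$ given $T_n=T$:
\begin{equation}\label{W}
\nu_s(f):=\E\sum_nf(T_n)I_n(s)=\E\sum_nf(T_n)W(s,T_n),\qquad f\in C[0,1].
\end{equation}

Write $\PP_\zeta=P_{\zeta-1/2}$ for the Legendre function of the first kind. Set $w=m+\hf$ and $\zeta=i\kappa$, and define
\begin{align}
\langle F\rangle&=\frac1\pi\sum_{m=0}^{N-1}(-1)^m2w\int_0^\infty\kappa\sinh(\pi\kappa)\,\gamma_m(\kappa)\,e^{t(\zeta^2-w^2)}F(w,\zeta)\,d\kappa,\label{br}\\
\gamma_m(\kappa)&=\frac{|\Gamma(N+\hf+i\kappa)|^2}{(N+m)!\,(N-m-1)!},\notag\\
\Omega_s&=\sum_\pm\bigg[\frac{(\zeta\pm\hf)(N+\hf\pm\zeta)}{2\zeta}\,\frac{e^{s(1\pm2\zeta)}}{(\zeta\pm1)^2-w^2}
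-\frac{(w\pm\hf)(N-\hf\mp w)}{2w}\,\frac{e^{-s(1\pm2w)}}{\zeta^2-(w\pm1)^2}\bigg].\label{Om}
\end{align}
Our main result is the following exact formula.

\begin{theorem}\label{t:exact}
Let $\beta=2$, $N\ge1$ and $0<s<t$. Then $W(s,\cdot)$ has a continuous version on $(0,1]$. With $v=2/T-1$ it is given by
\begin{gather}
W(s,T)=T\,\frac{Y_s(v)+vY_{t-s}(v)}{\rho(v)},\label{exact}\\
\rho(v)=\Big\langle\frac{\PP_w(v)\PP_\zeta(v)}{w^2-\zeta^2}\Big\rangle,\qquad
Y_s(v)=\frac1{v^2-1}\int_1^v\big\langle\Omega_s\PP_w(u)\PP_\zeta(u)\big\rangle\,du ,\label{rhoY}
\end{gather}
where $Y_s(1)=\langle\Omega_s\rangle/2$.
\end{theorem}

Here $\rho$ is the mean density of the points $\cosh r_n$, which was found in \cite{Fr}. For the open channel of a thick wire the integral over $\kappa$ can be carried out.

\begin{theorem}\label{t:thick}
Let $\beta=2$ and fix $0<s<t$. Then
\begin{equation}\label{thick}
\lim_{N\to\infty}\frac{W(s,1)}N=\frac{F_t(s)+F_t(t-s)}{2\rho_t},
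\end{equation}
where, with $E_k(b)=\exp\{(t-s+i\pi k)(b+i\pi(k+1))/t\}$,
\begin{align*}
F_t(s)&=\frac1{4t}\,\Re\sum_{k\in\mathbb Z}\Big(E_k(s)+E_k(-s)-\frac1t\int_{-s}^s\big(b+i\pi(k+1)\big)E_k(b)\,db\Big),\\
\rho_t&=\frac{\pi^2}4\int_t^\infty\sum_{k\ge0}(-1)^k(2k+1)e^{-\pi^2k(k+1)/\tau}\,\frac{d\tau}{\tau^3}.
\end{align*}
For $s=yt$ and $t\to0$ the limit (\ref{thick}) equals $\frac{2t}\pi\big(\sin\pi y+O(t^2)\big)$, uniformly in $y$.
\end{theorem}

The next theorem gives the profile of a transmission resonance in an insulating wire.

\begin{theorem}\label{t:loc}
Let $\beta=2$ and $v=2/T-1$. As $t\to\infty$,
\begin{equation}\label{loc}
W(yt,T)=\frac{t\,\Gamma_N(y)\,\sin\pi y}{2\pi(\hf+y)(\tfrac32-y)}\;\frac{T\,\PP_{1-y}(v)}{\PP_0(v)}\;e^{ty(1-y)}\big(1+O(t^{-1})\big),
\end{equation}
where $\Gamma_N(y)=\Gamma(N+\hf+y)\Gamma(N+\frac32-y)/\Gamma(N+\hf)^2$. The error term is uniform in $N\ge1$, in $y$ from compact subsets of $(0,1)$, and in $T$ from compact subsets of $(0,1]$.
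\end{theorem}

Finally, (\ref{GG}) holds in the whole metallic window and for both symmetry classes.

\begin{theorem}\label{t:met}
Let $\beta\in\{1,2\}$, $y\in(0,1)$ and $f\in C[0,1]$. Suppose that $t\to0$ and $Nt\to\infty$. Then, with $T=\cosh^{-2}x$,
\begin{align}
\frac1N\,\E\sum_nf(T_n)I_n(yt)&\to\frac{2\sin\pi y}\pi\int_0^\infty f(T)\,\frac{\cosh(2x(1-y))}{\cosh^2x}\,dx,\label{met}\\
t\,\E\sum_nT_nf(T_n)&\to\int_0^\infty Tf(T)\,dx .\label{bimodal}
\end{align}
\end{theorem}

Relation (\ref{bimodal}) is Dorokhov's bimodal law, and it gives $\overline T:=N^{-1}\E\sum T_n\sim1/Nt$. The two relations together say that (\ref{GG}) holds on average over any fixed window $[T',T'']\subset(0,1]$ of transmission eigenvalues.

\begin{remark}
The return probability formula of \cite{Da} is $1+(\bar I(0)-\bar I(s))(\bar I(s)-\bar I(t))/\big(\overline T(\bar I(0)-\bar I(t))\big)$, where $\bar I=N^{-1}\E\sum I_n$. We have $\bar I(t)=\overline T$, and $\bar I(s)+\bar I(t-s)=2$ by (\ref{sum}) below. So it predicts $W(t/2,1)=(1+\overline T)/2\overline T$. In the metallic regime this is off by the factor $\pi/4$. In the localized regime even its order is wrong. Indeed, for $N=1$ it is classical that $\overline T\asymp t^{-3/2}e^{-t/4}$ \cite{Be}, while (\ref{loc}) gives $W(t/2,1)\asymp te^{t/4}$. The factor $e^{ty(1-y)}$ itself also appears in the position dependent diffusion coefficient of \cite{TCZ}.
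\end{remark}

\begin{remark}
All results concern mean intensities in the wire (\ref{M}). We do not treat the other geometries considered in \cite{GG}, and we do not obtain analogues of Theorems \ref{t:exact}--\ref{t:loc} for $\beta=1$.
\end{remark}

Section \ref{s:2} expresses the profile through the linear response. Theorems \ref{t:exact} and \ref{t:thick} are proved in Section \ref{s:3}, and Theorem \ref{t:loc} in Section \ref{s:4}. Section \ref{s:5} derives Theorem \ref{t:met} from a concentration estimate, whose proof occupies Section \ref{s:6}. The Appendix lists the facts about Legendre functions that we use.

\subsection{Notation}
The letters $C,c$ stand for positive constants independent of $N$, $s$ and $t$. In addition,
\begin{itemize}
\item $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, and $\Sigma_j=\sigma_j\otimes I_N$;
\item $X(\tau)=M(\tau)^*M(\tau)$. It satisfies $X^{-1}=\Sigma_3X\Sigma_3$, has eigenvalues $e^{\pm r_n(\tau)}$, and its norm has finite moments of all orders;
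\item $r_n$, $T_n$ without an argument refer to $\tau=t$, and the variables $r,x,v,T$ are always related by $r=2x$, $v=\cosh r$, $T=\cosh^{-2}x$;
\item $A=\partial_v(v^2-1)\partial_v$ on $[1,\infty)$, $k_\tau(u,v)$ is the kernel of $e^{\tau A}$, and $\Delta(v)=\prod_{j<k}(v_k-v_j)$.
\end{itemize}

\section{Representation of the profile as a linear response}\label{s:2}

Recall the DMPK equation \cite{Do1,MPK,Hu,Bu}. Let $g$ be a fixed element of the group generated by (\ref{M}). The radial coordinates of $M(\tau)g$ form a diffusion started from those of $g$. For $\tau>0$ it stays in the open chamber $0<r_1<\dots<r_N$, and it solves
\begin{equation}\label{dmpk}
dr_j=V_j(r)\,d\tau+\frac{2}{\sqrt\beta}\,d\xi_j,\qquad
V_j=\frac2\beta\coth r_j+\sum_{k\ne j}\frac{2\sinh r_j}{\cosh r_j-\cosh r_k},
\end{equation}
with independent standard Brownian motions $\xi_j$. We write $\mathcal L$ for its generator.

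For $\tau\ge s$ let $\vartheta(\tau)$ solve the linearized equation
\begin{equation}\label{tan}
\dot\vartheta_j=\sum_k\partial_kV_j(r(\tau))\,\vartheta_k,\qquad\vartheta_j(s)=\sinh r_j(s).
\end{equation}
Define $\mu_s(f)=\E\sum_nf(r_n)\vartheta_n(t)$. We regard $\mu_s$ and $\nu_s$ as measures in any of the variables $r,x,v,T$.

\begin{proposition}\label{p:resp}
Let $\beta\in\{1,2\}$ and $0<s<t$. Then $0\le\vartheta_j(\tau)\le\max_k\sinh r_k(s)$, so $\mu_s$ is a finite positive measure. If $h'$ is bounded and continuous and $H(r)=\E\{\sum_nh(r_n(t))\,|\,r(s)=r\}$, then
\begin{equation}\label{resp}
\mu_s(h')=\E\,\partial_\varepsilon H\big(r(s)+\varepsilon\sinh r(s)\big)\big|_{\varepsilon=0+}.
\end{equation}
Moreover,
\begin{gather}
\nu_s=\frac{T}{\sinh r}\,\big(\mu_s+\cosh r\;\mu_{t-s}\big)\quad\text{on }\{0<T<1\},\label{numu}\\
\nu_s(1)+\nu_{t-s}(1)=2N.\label{sum}
\end{gather}
\end{proposition}

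\begin{proof}
Each summand in $V_j$ equals $\coth\frac{r_j-r_k}2+\coth\frac{r_j+r_k}2$. Hence, in the chamber, the matrix $(\partial_kV_j)$ has positive off-diagonal entries and negative row sums. A linear equation with such a matrix preserves positivity and does not increase the maximum norm. This gives the bounds on $\vartheta$.

Let $r^\varepsilon$, $\varepsilon>0$, solve (\ref{dmpk}) for $\tau\ge s$ with the same noise and with $r^\varepsilon(s)=r(s)+\varepsilon\sinh r(s)$. The chamber is convex, so $r^\varepsilon-r$ solves a linear equation of the same kind. Thus $|r_j^\varepsilon-r_j|\le\varepsilon\max_k\sinh r_k(s)$. Since $\partial_\varepsilon r^\varepsilon|_{\varepsilon=0+}=\vartheta$, dominated convergence gives (\ref{resp}).

Now we compute the same derivative with matrices. Write
\[
\Phi_n^*X(s)\Phi_n=C_n+S_n\sigma_1+U_n\sigma_2+Z_n\sigma_3,\qquad K=\tfrac14\big(X(s)-X(s)^{-1}\big).
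\]
The matrix $K$ is half the off-diagonal block part of $X(s)$. It lies in the Lie algebra of our group and commutes with $X(s)$. Therefore $M(s)e^{\varepsilon K}$ has radial coordinates $r(s)+\varepsilon\sinh r(s)$. As $M(t)M(s)^{-1}$ is independent of $M(s)$, the radial coordinates of $M(t)e^{\varepsilon K}$ have the law of $r^\varepsilon(t)$. They differ from the $r_n$ by at most $2\varepsilon\|K\|$.

The eigenvalue $e^{r_n}$ of $X(t)$ is simple, with unit eigenvector $e_n=(p_n,q_n)/\sqrt2$. First order perturbation theory for $e^{\varepsilon K}X(t)e^{\varepsilon K}$ shows that the derivative of $r_n$ at $\varepsilon=0$ is $2e_n^*Ke_n=S_n$. Dominated convergence gives
\begin{equation}\label{muS}
\mu_s(f)=\E\sum_nf(r_n)S_n .
\end{equation}

By (\ref{I}), $I_n(s)=T_n(C_n\cosh r_n-S_n\sinh r_n+Z_n)$. The map $M\mapsto\Sigma_1M\Sigma_1$ amounts to $B\mapsto B^*$ and preserves the law. It fixes $r_n$ and changes the sign of $Z_n$. So $Z_n$ does not contribute to $\nu_s$.

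Next, the process $\widetilde M(\tau)=M(t-\tau)M(t)^{-1}$, $0\le\tau\le t$, has the same law as $M$. By (\ref{polar}) it has the same $r_n$, and $\widetilde\Phi_n=\Phi'_n\sigma_3$. Hence
\[
\widetilde\Phi_n^*\widetilde X(t-s)\widetilde\Phi_n=\sigma_3e^{-r_n\sigma_1/2}\,\Phi_n^*X(s)\Phi_n\,e^{-r_n\sigma_1/2}\sigma_3 .
\]
The coefficients of this matrix are $\widetilde C_n=C_n\cosh r_n-S_n\sinh r_n$ and $\widetilde S_n=C_n\sinh r_n-S_n\cosh r_n$. Therefore
\begin{equation}\label{nuC}
\nu_s(f)=\E\sum_nf(T_n)T_n\widetilde C_n,\qquad \widetilde C_n=\frac{S_n+\widetilde S_n\cosh r_n}{\sinh r_n}.
\end{equation}
Applying (\ref{muS}) to $M$ at depth $s$ and to $\widetilde M$ at depth $t-s$, we get (\ref{numu}).

It remains to prove (\ref{sum}). The wave with $\psi_+(0)=0$ and $\psi_-(t)=q_n'$ has intensity $T_n(C_n-Z_n)$ at depth $s$. By (\ref{nuC}) at depth $t-s$, the mean sum of these intensities is $\nu_{t-s}(1)$. So the left side of (\ref{sum}) is the mean of $\sum\|\psi(s)\|^2$, summed over an orthonormal basis of incoming data $(\psi_+(0),\psi_-(t))$.

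The unitary scattering matrices of $[0,s]$ and $[s,t]$ give
\[
\psi_+(s)=\mathsf t_1\psi_+(0)+\mathsf r_1\psi_-(s),\qquad\psi_-(s)=\mathsf r_2\psi_+(s)+\mathsf t_2\psi_-(t),
\]
where $\mathsf t_j\mathsf t_j^*+\mathsf r_j\mathsf r_j^*=I$ and $\|\mathsf r_j\|<1$. With $R=\mathsf r_1\mathsf r_2$ we obtain
\[
\sum\|\psi_+(s)\|^2=\Tr(I-R)^{-1}(I-RR^*)(I-R^*)^{-1}=\Re\Tr(I+R)(I-R)^{-1}.
\]
Multiplying $dB$ on $[s,t]$ by a constant phase preserves the law and rotates the phase of $R$. The average of the last trace over this phase is $N$. The same argument applies to $\psi_-(s)$.
\end{proof}

\section{Derivation of the exact formulas}\label{s:3}

\subsection{Proof of Theorem \ref{t:exact}}

We work in the variables $v_j=\cosh r_j$, on the chamber $1<v_1<\dots<v_N$. We use two results of Beenakker and Rejaei \cite[eqs.\ (2.21) and (2.38)]{BR} for $\beta=2$. First, the transition density of (\ref{dmpk}) is
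\begin{equation}\label{KM}
e^{-\tau\sum_{m<N}m(m+1)}\,\frac{\Delta(v)}{\Delta(u)}\,\det\{k_\tau(u_j,v_k)\}.
\end{equation}
Second, the density $\pi_\tau$ of $v(\tau)$ is proportional to $\Delta(v)\det\{A^mk_\tau(1,\cdot)(v_j)\}$, where $0\le m<N$.

It is convenient to pass to biorthogonal bases. Put
\[
w_m=m+\hf,\qquad\Pi(\zeta)=\prod_{m<N}(\zeta^2-w_m^2),\qquad d_m=\frac{2w_m}{\Pi'(w_m)}.
\]
Define $\varphi^\tau_m$, and define $\chi_m^\tau$ through its transform (\ref{MF}), by
\begin{equation}\label{bi}
\varphi_m^\tau=e^{-\tau(w_m^2-1/4)}\PP_{w_m},\qquad
(\chi_m^\tau)^\sharp(\zeta)=\frac{d_m\Pi(\zeta)}{\zeta^2-w_m^2}\,e^{\tau(\zeta^2-1/4)} .
\end{equation}
The $\varphi_m^\tau$ span the polynomials of degree less than $N$. The $\chi_m^\tau$ span the same space as the functions $A^mk_\tau(1,\cdot)$. Also $\int\varphi_k^\tau\chi_m^\tau\,dv=\delta_{km}$. By the Andr\'eief identity,
\[
\pi_\tau=\det\{\varphi_m^\tau(v_j)\}\det\{\chi_m^\tau(v_j)\},
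\]
and the mean density of the points $v_j(t)$ is $\sum_m\varphi_m^t\chi_m^t$.

We have
\begin{equation}\label{Pi}
\Pi'(w_m)=(-1)^{N-1-m}(N+m)!\,(N-1-m)!,\qquad\Pi(i\kappa)=\frac{(-1)^N}\pi\,|\Gamma(N+\hf+i\kappa)|^2\cosh\pi\kappa .
\end{equation}
Hence, for any $F$,
\begin{equation}\label{conv}
\sum_{m<N}\int_0^\infty\kappa\tanh(\pi\kappa)\,d_m\Pi(\zeta)\,e^{t(\zeta^2-w^2)}F(w,\zeta)\,d\kappa=-\langle F\rangle .
\end{equation}
With the inversion formula (\ref{MF}), this shows that the mean density is the function $\rho$ of (\ref{rhoY}). It is positive on $[1,\infty)$, because $\pi_t/\Delta^2$ is a multiple of the heat kernel of the symmetric space.

Now take $h\in C_c^\infty[1,\infty)$, as a function of $v$. The vector field in (\ref{resp}) is $\mathcal V=\sum_j(v_j^2-1)\partial_{v_j}$, so
\[
\int h'(v)\sinh r\,d\mu_s=\int\pi_s\,\mathcal VH\,dv=-\int H\sum_j\partial_{v_j}\big((v_j^2-1)\pi_s\big)\,dv .
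\]
There are no boundary terms: $H$ is bounded, $\pi_s$ decays rapidly and vanishes at $v_j=v_k$, and $v_1^2-1$ vanishes at $v_1=1$. Introduce the mutually adjoint operators
\[
Df=(N-1)vf-(v^2-1)f',\qquad D^\dagger f=(N-1)vf+\big((v^2-1)f\big)' .
\]
Since $\mathcal V\Delta=(N-1)\Delta\sum v_j$, we have
\[
\sum_j\partial_{v_j}\big((v_j^2-1)\pi_s\big)=\partial_\varepsilon\Big[\det\{\varphi^s_m(v_j)\}\det\{(\chi_m^s+\varepsilon D^\dagger\chi_m^s)(v_j)\}\Big]_{\varepsilon=0}.
\]
By (\ref{KM}) and the Andr\'eief identity, evolution to time $t$ turns the expression in brackets into
\[
\det\{\varphi^t_m(v_j)\}\det\{(\chi_m^t+\varepsilon\widetilde\chi_m)(v_j)\},\qquad\widetilde\chi_m=e^{(t-s)A}D^\dagger\chi_m^s .
\]
Its integral against $\prod_j(1+zh(v_j))$ equals $\det\{\int(1+zh)\varphi_k^t(\chi_m^t+\varepsilon\widetilde\chi_m)\}$. We need the coefficient of $z\varepsilon$ in this determinant.

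Put $G_{mk}=\int\varphi_m^t\widetilde\chi_k=\int(D\varphi_m^s)\chi_k^s$. By (\ref{rec}),
\begin{equation}\label{Drec}
D\PP_\zeta=\alpha_+(\zeta)\PP_{\zeta+1}+\alpha_-(\zeta)\PP_{\zeta-1},\qquad\alpha_\pm(\zeta)=\frac{(\zeta\pm\hf)(N-\hf\mp\zeta)}{2\zeta}.
\end{equation}
So the only nonzero entries of $G$ are
\[
G_{m\pm1,m}=\alpha_\mp(w_m\pm1)\,e^{-s(1\pm2w_m)},
\]
and in particular $\Tr G=0$. Extracting the coefficient of $z\varepsilon$ we get
\begin{equation}\label{drho}
\int h'(v)\sinh r\,d\mu_s=\int h\,\dot\rho\,dv,\qquad
\dot\rho=\sum_m\varphi_m^t\Big(\sum_\pm G_{m\pm1,m}\,\chi^t_{m\pm1}-\widetilde\chi_m\Big),
\end{equation}
where terms with index $-1$ or $N$ are omitted.

From (\ref{Pi}) and the definition of $\Pi$,
\[
\alpha_\mp(w_m\pm1)\,d_{m\pm1}=-\alpha_\pm(w_m)\,d_m,\qquad
\alpha_\pm(\zeta)\frac{\Pi(\zeta\pm1)}{\Pi(\zeta)}=-\frac{(\zeta\pm\hf)(N+\hf\pm\zeta)}{2\zeta}.
\]
The right side of the first identity vanishes for the omitted terms. By (\ref{Drec}),
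\[
\widetilde\chi_m^\sharp(\zeta)=e^{(t-s)(\zeta^2-1/4)}\sum_\pm\alpha_\pm(\zeta)\,(\chi_m^s)^\sharp(\zeta\pm1).
\]
Therefore the transform of the expression in parentheses in (\ref{drho}) equals $d_m\Pi(\zeta)e^{t(\zeta^2-1/4)}\Omega_s(w_m,\zeta)$. Now (\ref{MF}) and (\ref{conv}) give $\dot\rho=-\langle\Omega_s\PP_w\PP_\zeta\rangle$.

Choose $h(v)=-\int_v^\infty\phi$ in (\ref{drho}), with $\phi\in C_c^\infty(1,\infty)$. We see that $\sinh r\,\mu_s$ has density $-\int_1^v\dot\rho=(v^2-1)Y_s(v)$. By (\ref{numu}), $\nu_s$ has density $T(Y_s+vY_{t-s})$ with respect to $dv$. Dividing by $\rho$ gives (\ref{exact}). $\square$

\subsection{Proof of Theorem \ref{t:thick}}

We have $|\Gamma(a+i\kappa)|\le\Gamma(a)$ for $a>0$, and $\log\Gamma$ is convex. Hence
\begin{equation}\label{gam}
0<\gamma_m(\kappa)\le1 .
\end{equation}
Also $\gamma_m(\kappa)\to1$ as $N\to\infty$. The denominators $(\zeta\pm1)^2-w^2$ and $\zeta^2-(w\pm1)^2$ are at least $1/4$ in modulus. So by dominated convergence we may let $N\to\infty$ inside $\rho(1)$ and $\langle\Omega_s\rangle/N$. We must show that the limits are $\rho_t$ and $F_t(s)$.

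The limit of $\rho(1)$ tends to $0$ as $t\to\infty$. Its derivative in $t$, taken with the opposite sign, is
\[
\sum_{m\ge0}(-1)^m2we^{-tw^2}\cdot\frac1\pi\int_0^\infty\kappa\sinh(\pi\kappa)e^{-t\kappa^2}d\kappa
=\frac{\pi^2}{4t^3}\sum_{k\ge0}(-1)^k(2k+1)e^{-\pi^2k(k+1)/t}.
\]
Here we used Poisson summation. So the limit is $\rho_t$. It is positive, since by Jacobi's identity the last sum equals $\prod_{n\ge1}(1-e^{-2\pi^2n/t})^3$.

For the second limit use $(-1)^m=\sin\pi w$ and $\kappa\sinh\pi\kappa=-\zeta\sin\pi\zeta$, and extend the sum and the integral by evenness. Put
\[
[F]=\frac1{2\pi}\sum_{w\in\mathbb Z+1/2}\int_{\mathbb R}\sin(\pi w)\sin(\pi\zeta)\,e^{t(\zeta^2-w^2)}F\,d\kappa .
\]
Then
\[
\lim_{N\to\infty}\frac{\langle\Omega_s\rangle}N=\Big[-\frac{w(\zeta+\hf)e^{s(1+2\zeta)}}{(\zeta+1)^2-w^2}+\frac{\zeta(w+\hf)e^{-s(1+2w)}}{\zeta^2-(w+1)^2}\Big].
\]
Let $p=\zeta+w+1$ and $q=\zeta-w$. The odd part of $1/p$ in $w$ is $-w/((\zeta+1)^2-w^2)$, and its odd part in $\zeta$ is $\zeta/(\zeta^2-(w+1)^2)$. The weight in $[\,\cdot\,]$ is odd in each variable. So the limit equals
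\begin{equation}\label{pq}
\Big[\frac{(p+q)e^{s(p+q)}+(p-q)e^{-s(p-q)}}{2p}\Big]=\Big[e^{sq}\cosh sp+\frac q2\int_{-s}^se^{bp+sq}\,db\Big].
\end{equation}
For real $a$, Gaussian integration and Poisson summation give
\begin{align*}
\int_{\mathbb R}\sin(\pi\zeta)e^{t\zeta^2+a\zeta}d\kappa&=\sqrt{\pi/t}\;\Im\,e^{-(a+i\pi)^2/4t},\\
\sum_w\sin(\pi w)e^{-tw^2+aw}&=-i\sqrt{\pi/t}\sum_{k\in\mathbb Z}(-1)^ke^{(a+i\pi(2k+1))^2/4t}.
\end{align*}
The second expression is real. Since $bp+cq=b+(b+c)\zeta+(b-c)w$, multiplying the two gives
\[
\Theta(b,c):=[e^{bp+cq}]=\frac1{2t}\,\Re\sum_{k\in\mathbb Z}\exp\big\{(t-c+i\pi k)(b+i\pi(k+1))/t\big\}.
\]
Thus (\ref{pq}) equals $\hf\big(\Theta(s,s)+\Theta(-s,s)+\int_{-s}^s\partial_c\Theta(b,s)\,db\big)=F_t(s)$. This proves (\ref{thick}).

Finally, let $s=yt$ and $t\to0$. The terms with $k\ne0,-1$ in $F_t$ are exponentially small. Further, $E_0(b)=e^{(1-y)(b+i\pi)}$ and $E_{-1}(b)=e^{(1-y)b-i\pi b/t}$. Their contributions to $4tF_t(s)$ are, respectively,
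\[
-2\cos\pi y+2\pi y\sin\pi y+O(t^2)\qquad\text{and}\qquad2\cos\pi y+O(t^2).
\]
Hence $F_t(s)+F_t(t-s)=\frac\pi{2t}(\sin\pi y+O(t^2))$. Since $\rho_t=\pi^2/8t^2+O(1)$, the last assertion follows. $\square$

\section{Proof of Theorem \ref{t:loc}}\label{s:4}

In this section $t\ge1$ and $s=yt$. All estimates are uniform in the sense stated in the theorem. Set $\gamma=\gamma_0(0)$. By Stirling's formula, $c\le\gamma\le1$.

Consider $\rho$ first. By (\ref{gam}) and (\ref{Pb}), the terms with $m\ge1$ sum to $O(e^{-9t/4})$. Laplace's method at $\kappa=0$ for the term $m=0$ gives
\begin{equation}\label{rho_as}
\rho(v)=\gamma\sqrt\pi\,t^{-3/2}e^{-t/4}\,\PP_0(v)\big(1+O(t^{-1})\big).
\end{equation}

Now consider $Y_s$. For $m\ge1$, both $e^{s-tw^2}$ and $e^{-s(1\pm2w)-tw^2}$ are at most $e^{-t/4-tm(m-1)}$. So these terms sum to $O(Ne^{-t/4})$. The second fraction in (\ref{Om}) with $m=0$ obeys the same bound.

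We are left with the first fraction for $m=0$. Here $\PP_w=1$ and $(\zeta\pm1)^2-w^2=(\zeta\pm\hf)(\zeta\pm\frac32)$. The two signs combine into one integral over $\mathbb R$:
\[
Y_s(v)=-\frac{N\gamma}{2\pi}\,e^{s-t/4}\int_{\mathbb R}g(\zeta)\,e^{t\zeta^2+2s\zeta}\,d\kappa+O(Ne^{-t/4}),
\]
where
\[
g(\zeta)=\frac{\sin\pi\zeta}{\zeta+\frac32}\;\frac{\Gamma(N+\frac32+\zeta)\Gamma(N+\hf-\zeta)}{N\,\Gamma(N+\hf)^2}\;J_\zeta(v),\qquad
J_\zeta(v)=\frac1{v^2-1}\int_1^v\PP_\zeta(u)\,du .
\]
The function $g$ is analytic in the strip $|\Re\zeta|\le5/4$ and is bounded there by $Ce^{\pi|\Im\zeta|}$. By Cauchy's estimates, so is $g''$ for $|\Re\zeta|\le1$. Move the contour to $\zeta=-y+i\kappa$, where $t\zeta^2+2s\zeta=-t(y^2+\kappa^2)$. Since $-g(-y)\ge c$, we obtain
\begin{equation}\label{Y_as}
Y_{yt}(v)=\frac{\gamma\,\Gamma_N(y)\sin\pi y}{2\sqrt{\pi t}}\;\frac{J_y(v)}{\frac32-y}\;e^{ty(1-y)-t/4}\big(1+O(t^{-1})\big).
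\end{equation}

The factors $\Gamma_N(y)$, $\sin\pi y$ and $e^{ty(1-y)}$ are invariant under $y\mapsto1-y$. By the Legendre equation, $(\zeta^2-\frac14)J_\zeta=\PP'_\zeta$. With $\lambda=\hf-y$ we have $\PP_y=P_{\lambda-1}$ and $\PP_{1-y}=P_\lambda$. Hence (\ref{rec}) gives
\[
(\hf+y)J_y+(\tfrac32-y)\,vJ_{1-y}=\frac{vP_\lambda'-P'_{\lambda-1}}\lambda=\PP_{1-y},
\]
where the case $y=\hf$ follows by continuity. Substituting (\ref{rho_as}) and (\ref{Y_as}) into (\ref{exact}) yields (\ref{loc}). $\square$

\section{Proof of Theorem \ref{t:met}}\label{s:5}

\subsection{Equations for the moments}

In this section and the next, $t\le1$, and constants may depend on the indices $p,k$ of the moments. Put $T_j(\tau)=\cosh^{-2}(r_j(\tau)/2)$ and
\[
a_p=\sum_jT_j^p,\qquad b_p=-\vartheta\cdot\nabla a_p=p\sum_jT_j^p\tanh(r_j/2)\,\vartheta_j\quad(\tau\ge s).
\]
Since $\vartheta_j\ge0$, we have $0\le a_p\le a_1$ and $0\le b_p\le pb_1$. Setting $a_0=N$, the initial condition in (\ref{tan}) gives
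\begin{equation}\label{init}
b_p(s)=2p\big(a_{p-1}(s)-a_p(s)\big).
\end{equation}

We compute $\mathcal La_p$ as in \cite{MS}. We have $AT^p=p(p-1)T^p-p^2T^{p+1}$. The interaction of a pair $j<k$ contributes
\[
2pT_jT_k\,\frac{T_j^{p-1}(1-T_j)-T_k^{p-1}(1-T_k)}{T_j-T_k}.
\]
Summing, we get
\begin{equation}\label{La}
\mathcal La_p=Q_p(a)+\Big(\frac2\beta-1\Big)\big(p(p-1)a_p-p^2a_{p+1}\big),\qquad
Q_p(a)=p\sum_{i=1}^{p-1}a_ia_{p-i}-p\sum_{i=1}^pa_ia_{p+1-i}.
\end{equation}
By It\^o's formula and (\ref{tan}), the drift of $b_p$ is $-\vartheta\cdot\nabla\mathcal La_p$. Writing $Q_p'$ for the differential of $Q_p$, we obtain
\begin{equation}\label{db}
\text{drift of }b_p=Q_p'(a)b+O(b_1),\qquad\text{drift of }b_1=-2a_1b_1-\Big(\frac2\beta-1\Big)b_2\le0 .
\end{equation}
The bound on $\vartheta$ in Proposition \ref{p:resp} shows that all local martingales below are true martingales. In particular $\E b_1(\tau)\le2N$.

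To solve these equations we use a generating function, which turns them into the Burgers-type equation of \cite{BRM}. To a sequence $a=(a_p)_{p\ge1}$ assign the formal power series
\[
\widehat a(\theta)=\cot(\theta/2)\sum_{p\ge1}a_p\sin^{2p}(\theta/2).
\]
This map is injective. Comparing coefficients of powers of $\sin^2(\theta/2)$ shows that
\begin{equation}\label{Burg}
\widehat{Q(a)}=-\partial_\theta(\widehat a^{\,2}).
\end{equation}
For $a_p=\cosh^{-2p}x$ we have $\widehat a=\sin\theta/(\cosh2x+\cos\theta)$. We also need the classical integral
\begin{equation}\label{int}
\int_0^\infty\frac{\sin\theta\,\cosh2xy}{\cosh2x+\cos\theta}\,dx=\frac{\pi\sin y\theta}{2\sin\pi y},\qquad0\le y<1,\quad0<\theta<\pi .
\end{equation}
Let $c_p=\int_0^\infty\cosh^{-2p}x\,dx$, so that $c_1=1$. Taking $y\to0$ in (\ref{int}) gives $\widehat c=\theta/2$. Hence, by (\ref{Burg}),
\begin{equation}\label{Qc}
Q_p(c)=-c_p,\qquad\widehat{Q'(c)b}=-\partial_\theta(\theta\,\widehat b).
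\end{equation}

\subsection{Passage to the limit}

Set
\[
\hat\tau=\tau+1/N,\qquad e_p(\tau)=\hat\tau a_p(\tau)-c_p,\qquad\delta(\tau)=\hat\tau+\frac1{N\hat\tau}.
\]
We need the $a_p$ to concentrate also under the measure weighted by $b_1$.

\begin{proposition}\label{p:conc}
Let either $\omega\equiv1$, or $\omega(\tau)=1$ for $\tau<s$ and $\omega(\tau)=b_1(\tau)/2N$ for $\tau\ge s$. Then for all integers $p,k\ge1$
\begin{equation}\label{conc}
\E\,\omega(\tau)\,e_p(\tau)^{2k}\le C\delta(\tau),\qquad0\le\tau\le t .
\end{equation}
\end{proposition}

The proof is given in Section \ref{s:6}. Let $s=yt$. Under the assumptions of the theorem, $\delta\to0$ uniformly on $[s,t]$. Taking $\omega\equiv1$ we get $t\,\E a_p(t)\to c_p$. By the Weierstrass theorem this is (\ref{bimodal}).

Put $\bar b_p=\E b_p/N$ and $\lambda=\log(\hat\tau/\hat s)$. Then $\lambda$ ranges over an interval of length $\log(1/y)+o(1)$. By (\ref{db}), (\ref{conc}) and the Schwarz inequality,
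\[
\frac{d\bar b_p}{d\lambda}=Q_p'(c)\bar b+O\Big(\hat\tau+\sum_{i\le p}\frac{\E\,b_1|e_i|}N\Big)=Q_p'(c)\bar b+o(1).
\]
By (\ref{init}) and (\ref{conc}), $\bar b_p(s)\to2\delta_{p1}$.

This linear system is triangular with constant coefficients. So each $\bar b_p(t)$ converges to the corresponding component $b_p^*$ of the solution without the error terms, taken at $\lambda=\log(1/y)$. By (\ref{Qc}), the generating function of that solution satisfies $\partial_\lambda\widehat b=-\partial_\theta(\theta\widehat b)$, with initial value $\sin\theta$. It is therefore $e^{-\lambda}\sin(e^{-\lambda}\theta)$, and $\widehat{b^*}=y\sin y\theta$. Comparing with (\ref{int}) and integrating by parts, we find
\[
b_p^*=\frac{2y\sin\pi y}\pi\int_0^\infty T^p\cosh(2xy)\,dx=\frac{2\sin\pi y}\pi\int_0^\infty pT^p\tanh x\,\sinh(2xy)\,dx .
\]

On the other hand, $\bar b_p(t)/p$ is the $(p-1)$-th moment of the positive measure $N^{-1}T\tanh x\,\mu_s$ on $0\le T\le1$. Hence these measures converge weakly to
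\[
\frac2\pi\sin(\pi y)\,T\tanh x\,\sinh(2xy)\,dx .
\]
The same holds with $s,y$ replaced by $t-s,1-y$.

Now apply (\ref{numu}). The functions $1/(\tanh x\sinh r)=T/2(1-T)$ and $\cosh r/(\tanh x\sinh r)=(2-T)/2(1-T)$ are continuous on $[0,1)$. Moreover,
\[
\sinh yr+\cosh r\,\sinh(1-y)r=\sinh r\,\cosh(1-y)r .
\]
This proves (\ref{met}) for every $f$ that vanishes near $T=1$.

It remains to exclude a loss of mass at $T=1$. Dividing (\ref{int}) by $\theta$ and letting $\theta\to0$, we see that the measure on the right of (\ref{met}) has total mass $2(1-y)$. So the limits of $\nu_s/N$ and $\nu_{t-s}/N$ have total mass $2$ together. By (\ref{sum}) the measures themselves have total mass exactly $2$. Thus no mass is lost, and (\ref{met}) holds for all $f\in C[0,1]$. $\square$

\section{Proof of Proposition \ref{p:conc}}\label{s:6}

We first record the properties of $\omega$. By (\ref{init}) and (\ref{db}), $\omega\ge0$, its drift is nonpositive, and its only possible jump, at $\tau=s$, is downward. In particular $\E\omega\le1$. Since $|\partial_r^2T|\le1$ and $|\partial_rT^p|\le pT\tanh(r/2)$, the covariations satisfy
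\[
|d\langle b_1,a_p\rangle|\le C\sum_j|\partial_r^2T_j|\,|\partial_rT_j^p|\,\vartheta_j\,d\tau\le Cb_1\,d\tau,\qquad d\langle a_p,a_p\rangle\le Ca_1\,d\tau .
\]
Hence $|d\langle\omega,e_p\rangle|\le C\hat\tau\omega\,d\tau$ for both choices of $\omega$.

Put $z_p=\hat\tau a_p=c_p+e_p$. Then $0\le z_p\le z_1=1+e_1$ and $|e_p|\le1+|e_1|$. By (\ref{La}), the drift of $e_p$ is $\hat\tau^{-1}(z_p+Q_p(z))+O(z_1)$. Let $u_{p,k}(\tau)=\E\,\omega e_p^{2k}$. This function can only jump down at $\tau=s$, and for $\tau\ne s$ It\^o's formula gives
\begin{equation}\label{ito}
u_{p,k}'\le\frac{2k}{\hat\tau}\,\E\,\omega\,e_p^{2k-1}\big(z_p+Q_p(z)\big)+C\,\E\,\omega(1+|e_1|)^{2k}.
\end{equation}

We argue by induction on $p$, for all $k$ at once. For $p=1$ we have $z_1+Q_1(z)=-z_1e_1$, so the first term in (\ref{ito}) is nonpositive. Thus $u_{1,k}'\le C(1+u_{1,k})$. Since $e_1(0)=0$, we get $u_{1,k}\le C\tau$. This proves (\ref{conc}) for $p=1$, and it shows that the last term in (\ref{ito}) is bounded.

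Let $p\ge2$. The only term of $Q_p(z)$ that contains $z_p$ is $-2pz_1z_p=-2pz_p-2pe_1z_p$. Subtracting the identity $c_p+Q_p(c)=0$, we obtain
\[
z_p+Q_p(z)=-(2p-1)e_p+R_p,\qquad|R_p|\le C(1+|e_1|)\sum_{i<p}|e_i| .
\]
The induction hypothesis gives
\[
\E\,\omega R_p^{2k}\le C\sum_{i<p}(u_{i,k}+u_{i,2k})\le C\delta .
\]
By Young's inequality, $2k|e_p|^{2k-1}|R_p|\le(2k-1)e_p^{2k}+R_p^{2k}$. So (\ref{ito}) implies $\hat\tau u_{p,k}'\le-2u_{p,k}+C\delta$, that is,
\[
(\hat\tau^2u_{p,k})'\le C(\hat\tau^2+1/N).
\]
Integrating from $0$, where $u_{p,k}\le1$, we get
\[
u_{p,k}\le(N\hat\tau)^{-2}+C\hat\tau+\frac C{N\hat\tau}\le C\delta .\qquad\square
\]

\section{Appendix}

\subsection{Legendre functions}

The following facts are classical (see \cite[Chapter 7]{Le}). For $v\ge1$ the function $\PP_\zeta(v)$ is even and entire in $\zeta$, and it is positive for real $\zeta$. It satisfies $\PP_\zeta(1)=1$ and $A\PP_\zeta=(\zeta^2-\frac14)\PP_\zeta$. Laplace's integral representation gives
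\begin{equation}\label{Pb}
|\PP_\zeta(v)|\le\PP_{\Re\zeta}(v),\qquad\PP_0(v)\le1,\qquad\PP_{m+1/2}(v)\le(2v)^m .
\end{equation}
The recurrence relations are
\begin{equation}\label{rec}
\begin{gathered}
(2\lambda+1)vP_\lambda=(\lambda+1)P_{\lambda+1}+\lambda P_{\lambda-1},\qquad vP_\lambda'-P_{\lambda-1}'=\lambda P_\lambda,\\
(2\lambda+1)(v^2-1)P_\lambda'=\lambda(\lambda+1)(P_{\lambda+1}-P_{\lambda-1}).
\end{gathered}
\end{equation}

Let $f$ be smooth on $[1,\infty)$, with all derivatives decaying faster than any power of $v$. Its Mehler--Fock transform $f^\sharp$ is entire, and
\begin{equation}\label{MF}
f^\sharp(\zeta)=\int_1^\infty f\,\PP_\zeta\,dv,\qquad f(v)=\int_0^\infty\kappa\tanh(\pi\kappa)\,f^\sharp(i\kappa)\,\PP_{i\kappa}(v)\,d\kappa .
\end{equation}
This class of functions is preserved by $A$, $D^\dagger$ and $e^{\tau A}$. It contains the radial heat kernel $k_\tau(1,\cdot)$ of the hyperbolic plane, whose transform is $e^{\tau(\zeta^2-1/4)}$.

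\end{document}
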